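# Stability and instability of nonparaxial spatial solitons in nonlocal media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spectral stability of one-dimensional fundamental solitons of the nonlocal nonlinear Helmholtz equation, without expanding in the nonparaxial parameter $\kappa$ or in the degree of nonlocality. We prove that a soliton of power $\mathcal P$ is stable whenever $\kappa\mathcal P^2<1/18$, at every propagation angle and for a broad class of response functions. On axis, solitons of every power are stable in a Kerr medium, and in any diffusive medium whose response length is at least $2\sqrt\kappa$, which is less than a quarter of a wavelength. At grazing angles we construct unstable nonlocal solitons. They show that the first criterion is optimal up to its constant.

## 1. Introduction

In nematic liquid crystals, thermal media and semiconductors, the index change at a point depends on the intensity in a whole neighborhood. Paraxial solitons in such media are known explicitly in the highly and weakly nonlocal limits [1,2]. Their stability is governed by the Vakhitov–Kolokolov criterion [3] and by variational arguments [4]; see [5] for a recent treatment of the diffusive response in three dimensions.

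Beams at finite angles require the nonlinear Helmholtz equation. Exact solitons of this equation are known for Kerr [6], power-law [7] and weakly nonlocal diffusive media [8]. Their stability has been assessed through paraxial criteria and simulations [7,9,10]. Chen, Shi and Li [11] solved the weakly and highly nonlocal approximations of the model considered below. They concluded numerically that nonlocality leaves stability unchanged, whereas stability is lost at $\kappa=5\times10^{-3}$ and $10^{-2}$. We know of no proof of stability for a bright Helmholtz soliton, even in a Kerr medium. The linearized problem is quadratic in the eigenvalue and has a nonreal continuous spectrum, so neither the paraxial theory nor the index theory for pencils with discrete spectrum [12] applies.

Here we treat the full linearized problem, including backward and evanescent waves. Section 2 sets up the model, and Section 3 constructs the solitons. Section 4 proves stability for $\kappa\mathcal P^2<1/18$ at all angles and all degrees of nonlocality. Section 5 removes the power restriction on axis, for local response and for response lengths of at least $2\sqrt\kappa$. Section 6 shows that a restriction of this form is necessary off axis. Section 7 concludes.

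## 2. Theoretical model

In the normalization of [11], the envelope obeys

$$\kappa u_{zz}+iu_z+\tfrac12u_{xx}+(R*|u|^2)u=0,\qquad \kappa>0, \tag{1}$$

where the convolution is in $x$. The power is $\mathcal P=\int|u|^2dx$.

We call the response *admissible* if it is local, $R*f=f$, or if $R$ is even, nonnegative and nonincreasing in $|x|$, with unit integral and nonnegative Fourier transform. Examples are the Gaussian response and the diffusive response

$$R(x)=e^{-|x|/d_0}/(2d_0). \tag{2}$$

The degree of nonlocality of [11] is $d=\sqrt2\,d_0$.

Put $k_0=1/\sqrt{2\kappa}$, $y=k_0z$ and $U=\sqrt2\,ue^{iz/2\kappa}$. Then

$$U_{yy}+U_{xx}+k_0^2U+(R*|U|^2)U=0, \tag{3}$$

and the wavelength is $2\pi/k_0$. For a transverse velocity $V\ge0$, define

$$t=\tan\theta=\sqrt{2\kappa}\,V,\qquad \xi=x\cos\theta+y\sin\theta,\qquad \zeta=y\cos\theta-x\sin\theta .$$

On functions of $\xi$, the response acts as convolution with $R(\xi/\cos\theta)/\cos\theta$. We denote this operator by $R_\theta$; it satisfies $0\le R_\theta\le1$. For (2),

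$$R_\theta=(1+\delta^2D^2)^{-1},\qquad D=-i\partial_\xi,\qquad \delta=d_0\cos\theta .$$

That transverse diffusion makes solitons depend on the angle was pointed out in [8].

Norms without a subscript are $L^2$ norms in $\xi$, and $\langle f,g\rangle=\int\bar fg\,d\xi$.

## 3. Exact soliton solutions and their perturbations

The field $U=v(\xi)e^{ik\zeta}$ solves (3) when

$$Lv=0,\qquad L=D^2+b-\Phi,\qquad \Phi=R_\theta v^2,\qquad k=\sqrt{k_0^2+b}. \tag{4}$$

In the original variables it has the rotated form familiar from [6]:

$$u=\frac1{\sqrt2}\,v\Big(\frac{x+Vz}{\sqrt{1+2\kappa V^2}}\Big)\exp\Big[i\sqrt{\frac{1+2\kappa b}{1+2\kappa V^2}}\Big(\frac z{2\kappa}-Vx\Big)-\frac{iz}{2\kappa}\Big]. \tag{5}$$

We write $P=\|v\|^2=\int\Phi=2\mathcal P\cos\theta$. A *fundamental soliton* is one whose profile is positive, even, nonincreasing in $|\xi|$, and minimizes

$$H(v)=\|v'\|^2-\tfrac12\langle v^2,R_\theta v^2\rangle$$

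at fixed $P$. Define the operators $B=R_\theta^{1/2}v$ and $K=B^*B=vR_\theta v$.

We use one classical fact repeatedly [13]. If $\Phi\in L^1$ and $m\ne0$, then $(D^2+m^2-\Phi)\psi=0$ has, at each end of the line, a basis of solutions asymptotic to $e^{\pm m\xi}$, together with their derivatives. The next lemma is also standard.

**Lemma 1.** *A fundamental soliton exists for every admissible response, angle and power. It satisfies (4) with $b>0$ and $v\sim Ce^{-\sqrt b|\xi|}$. The operator $L$ is nonnegative, zero is a simple isolated eigenvalue, and*

$$\langle p,Lp\rangle\ge2\langle p,Kp\rangle\qquad\text{for }p\perp v. \tag{6}$$

*Proof.* The Gagliardo–Nirenberg inequality bounds minimizing sequences in $H^1$, and wide trial functions give $\inf H<0$. By rearrangement we may take the sequence symmetric decreasing. Then $v^2\le P/(2|\xi|)$, so a subsequence converges in $L^4$. Its limit has $H\le\inf H$. The limit has the full power, because $H(\gamma v)\le\gamma^2H(v)<H(v)$ for $\gamma>1$.

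The Euler–Lagrange equation is (4). Since $H<0$, we have $b>0$, and uniqueness for the ODE gives $v>0$. Thus $v$ is the ground state of $L$, whose essential spectrum is $[b,\infty)$. Inequality (6) is the second-variation condition. ∎

We perturb the soliton as

$$U=e^{ik\zeta}\big[v+a_-(\xi)e^{-i\Omega y/\cos\theta}+\overline{a_+(\xi)}\,e^{i\bar\Omega y/\cos\theta}\big],\qquad \Omega=s+i\lambda .$$

Since $y/\cos\theta=\zeta+t\xi$, linearization of (3) gives

$$M_\pm a_\pm=K(a_++a_-),\qquad M_\pm=(D-\Omega t)^2+m_\pm^2-\Phi, \tag{7}$$

where

$$m_\pm^2=(k\pm\Omega)^2-k_0^2=b+\omega_\pm,\qquad \omega_\pm=\Omega^2\pm2k\Omega,\qquad \operatorname{Re}m_\pm\ge0 .$$

The soliton is *spectrally stable* if (7) has no nonzero solution in $H^2\times H^2$ with $\lambda>0$. The restriction to localized modes is necessary: plane waves with transverse wavenumber above $k_0$ grow or decay exponentially in $z$ even when no soliton is present.

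Complex conjugation maps $\Omega$ to $-\bar\Omega$ and exchanges the two components. We may therefore take $s\ge0$ when convenient.

## 4. Stability at arbitrary angles

We first control large $|m_\pm|$ by adapting the $L^1$ bound of Abramov, Aslanyan and Davies [14].

**Lemma 2.** *Let $a\in H^2$ and $[(D-\Omega t)^2+m^2-\Phi]a=f\in L^1$, with $2|m|>P$. Then*

$$\operatorname{Re}\langle f,a\rangle\le\frac{\|f\|_1^2}{2|m|-P},$$

*and $f=0$ implies $a=0$.*

*Proof.* Put $g=f+\Phi a$ and $\nu_{1,2}=i\Omega t\pm m$. The functions $A_1=a'-\nu_2a$ and $A_2=a'-\nu_1a$ vanish at infinity and satisfy

$$A_j'-\nu_jA_j=-g,\qquad A_1-A_2=2ma .$$

If $\operatorname{Re}\nu_j\le0$, then $|A_j(\xi)|\le\int_{-\infty}^\xi|g|$. Otherwise $|A_j(\xi)|\le\int_\xi^\infty|g|$. In both cases $\int|gA_j|\le\|g\|_1^2/2$, so $|\langle g,a\rangle|\le\|g\|_1^2/(2|m|)$.

With $N^2=\int\Phi|a|^2$, two applications of the Cauchy–Schwarz inequality give

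$$\operatorname{Re}\langle f,a\rangle+N^2\le\frac{(\|f\|_1+\sqrt PN)^2}{2|m|}\le\frac{\|f\|_1^2}{2|m|-P}+N^2 .$$

If $f=0$, the first inequality forces $N=0$. ∎

For the remaining $\Omega$ we use a reduction of Birman–Schwinger type on the open set

$$\mathcal A=\{\Omega:\ \lambda>0,\ |s|\ne k,\ \operatorname{Re}m_\pm>t\lambda\}.$$

On $\mathcal A$, each $M_\pm:H^2\to L^2$ is a compact perturbation of an invertible operator with constant coefficients. If $M_\pm a=0$, then $\psi=e^{-i\Omega t\xi}a$ solves $(L+\omega_\pm)\psi=0$ and is $O(e^{t\lambda|\xi|})$. It must therefore decay at both ends. Since $\operatorname{Im}\omega_\pm=2\lambda(s\pm k)\ne0$, it vanishes. Hence $M_\pm$ is invertible. The same uniqueness argument gives

$$M_\pm^{-1}f=e^{i\Omega t\xi}(L+\omega_\pm)^{-1}f_\Omega,\qquad f_\Omega=e^{-i\Omega t\xi}f, \tag{8}$$

whenever $f$ and $f_\Omega$ lie in $L^2$.

For a fixed $h\in L^2$ put $f=B^*h$, so that $\|f\|_1^2\le P\|h\|^2$. Define the holomorphic function

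$$F(\Omega)=\|h\|^2-\sum_\pm\langle f,M_\pm^{-1}f\rangle,\qquad\Omega\in\mathcal A. \tag{9}$$

A solution of (7) gives $h=B(a_++a_-)$, with

$$M_\pm a_\pm=f,\qquad \|h\|^2=\langle f,a_++a_-\rangle. \tag{10}$$

So an eigenvalue in $\mathcal A$ is a zero of $F$ for some $h\ne0$.

Let $w=1/\Omega$ for $|s|<k$, and $w=-\Omega$ for $|s|>k$. For an open set $\mathcal U\subset\mathcal A$, let

$$\Gamma=\{\Omega\in\mathcal U:\ wF\in i(0,\infty)\}.$$

For either form of $w$, we have $\operatorname{Re}F<0$ on $\Gamma$.

**Lemma 3.** *Suppose that $\Gamma$ is bounded, and that its limit points on $\partial\mathcal U$ are real and different from $\pm k$. Then on each component of $\mathcal U$, $F$ either has no zeros or vanishes identically.*

*Proof.* We first show that, near any real $s_0\ne\pm k$,

$$\operatorname{Im}(wF)\le C\lambda. \tag{11}$$

Because $v$ decays exponentially, $f_\Omega$ is holomorphic in $L^2$ near the real axis. By (8),

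$$F=\|h\|^2-\sum_\pm\langle f_{\bar\Omega},(L+\omega_\pm)^{-1}f_\Omega\rangle .$$

*The case $s_0=0$.* Let $\Pi$ be the projection onto $v$, and let $L_\perp^{-1}$ be the inverse of $L$ on $v^\perp$, extended by zero. The two poles at the origin cancel, since

$$\omega_+^{-1}+\omega_-^{-1}=\frac{2}{\Omega^2-4k^2}.$$

So $F$ is holomorphic near $0$ and real on the real axis. For $p=L_\perp^{-1}f$, inequality (6) gives

$$\langle f,p\rangle=\langle h,Bp\rangle\le\|h\|\,(\langle f,p\rangle/2)^{1/2}.$$

Therefore

$$F(0)=\|h\|^2-2\langle f,L_\perp^{-1}f\rangle+\frac{\|\Pi f\|^2}{2k^2}\ge0. \tag{12}$$

Now $\operatorname{Im}(F/\Omega)=F(0)\operatorname{Im}(1/\Omega)+O(\lambda)$, which gives (11).

*The case $s_0\ne0$.* By conjugation, take $s_0>0$. The term with $\omega_+$ is holomorphic near $s_0$ and real on the real axis. It contributes $O(\lambda)$ to $\operatorname{Im}(wF)$, as does $\|h\|^2$. The operator $G=(L+\omega_-)^{-1}$ is normal, with norm $O(1/\lambda)$. Hence

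$$w(\Omega)\langle f_{\bar\Omega},Gf_\Omega\rangle=w(s)\langle f_s,Gf_s\rangle+O(\lambda\|Gf_s\|+\lambda).$$

The first term on the right has imaginary part $2\lambda\,w(s)(k-s)\|Gf_s\|^2$, and $w(s)(k-s)$ has a positive lower bound near $s_0$. Completing the square proves (11).

By (11) and the hypothesis, the set $\Gamma_\epsilon=\{\Omega\in\Gamma:\operatorname{Im}(wF)\ge\epsilon\}$ is compact for each $\epsilon>0$. Suppose $F$ has a zero in a component on which it is not identically zero. Then $wF$ is an open map there, so $\Gamma_\epsilon$ meets this component for small $\epsilon$. The function $\operatorname{Im}(wF)$ attains a maximum on the intersection, which contradicts openness. ∎

**Theorem 1.** *For every admissible response and every $V$, a fundamental soliton with $\kappa\mathcal P^2<1/18$ is spectrally stable.*

*Proof.* The hypothesis is equivalent to $3P/2<k_0\cos\theta$. Choose $r$ strictly between these two numbers, so that $2P/(2r-P)<1$.

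If both $|m_\pm|\ge r$, Lemma 2 and (10) give $h=0$, and then $a_\pm=0$. It remains to treat the bounded set

$$\mathcal U=\{\Omega:\ \lambda>0,\ \min|m_\pm|<r\}.$$

Write $m_\pm=\alpha+i\beta$. For $\lambda>0$, the real and imaginary parts of the definition of $m_\pm^2$ yield

$$(k\pm s)^2=\alpha^2+\frac{k_0^2\alpha^2}{\alpha^2+\lambda^2},\qquad \beta^2=\lambda^2+\frac{k_0^2\lambda^2}{\alpha^2+\lambda^2}. \tag{13}$$

Take $s\ge0$. The first identity gives $\operatorname{Re}m_+\ge\operatorname{Re}m_-$. Also $|m_+|\ge|m_-|$, because

$$|m_\pm|^2=|\Omega\pm(k-k_0)|\,|\Omega\pm(k+k_0)|.$$

By the second identity, $\operatorname{Re}m_-\le t\lambda$ implies $|m_-|>k_0\cos\theta>r$. Finally, $|m_-|\ge k_0$ on the line $s=k$. Thus $\overline{\mathcal U}$ avoids $\pm k$, and its nonreal points lie in $\mathcal A$.

Let $h\neq0$. At nonreal points of $\partial\mathcal U$, Lemma 2 gives $\operatorname{Re}F>0$. These points are therefore not limit points of $\Gamma$, and $F$ does not vanish identically on any component. By Lemma 3, $F$ has no zeros in $\mathcal U$. ∎

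For $\mathcal P=2$, the power of $\operatorname{sech}x$, the theorem covers all values of $\kappa$ used in [11], at every angle. The decay reported there has a plausible explanation other than instability. The input carrier $e^{-iVx}$ with $V=10$ is exactly at the cutoff $k_0$ for $\kappa=5\times10^{-3}$, and beyond it for $\kappa=10^{-2}$. It differs substantially from the carrier in (5).

## 5. Stability at arbitrary power

For the diffusive response we need pointwise information about the profile. Equation (3) is invariant when lengths are multiplied by $\sqrt b$ and $U$ and $k_0$ are divided by $\sqrt b$. In this section we therefore set $b=1$, which leaves $k_0\delta$ unchanged.

**Lemma 4.** *For the response (2), let $W=-v'/v$. Then $W'>0$, $|W|<1$, $\|K\|\le2$, and*

$$\eta:=\frac{v^2}{2W'}\le0.95\,(\delta^2+2). \tag{14}$$

*Proof.* From (4), $W'=W^2+\Phi-1$, so $(v^2W')'=v^2\Phi'$. We have $\Phi'<0$ for $\xi>0$, and $W(\pm\infty)=\pm1$. It follows that $W'>0$ and $|W|<1$. Using $v^2=\Phi-\delta^2\Phi''$, we also obtain

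$$2v^2W'=\Phi^2-\delta^2\Phi'^2. \tag{15}$$

At the origin, $W'=\Phi-1$ and $v^2\ge\Phi$, so $\Phi(0)\le2$. Hence $Kv=\Phi v\le2v$, and the Schur test gives $\|K\|\le2$.

Next, $\Phi\pm\delta\Phi'=\int_0^\infty e^{-\tau}v^2(\xi\pm\delta\tau)\,d\tau$. By (15) and the Cauchy–Schwarz inequality,

$$\eta^{-1/2}\ge\int_0^\infty e^{-\tau}\,\frac{v(\xi+\delta\tau)\,v(\xi-\delta\tau)}{v(\xi)^2}\,d\tau .$$

Fatou's lemma gives $\limsup_{|\xi|\to\infty}\eta\le1$. We may therefore assume that $\eta$ attains a maximum larger than $1$.

We have $(\log\eta)'=-4W-\Phi'/W'$. At the maximum, $\Phi'=-4WW'$ and $W''=-2WW'$. Put $\chi=\Phi/(2W')$ at this point. Equation (15) and the condition $(\log\eta)''\le0$ become

$$\chi^2=\eta+4\delta^2W^2>1,\qquad \chi^2-\chi\le2\delta^2W'.$$

Moreover, $2\chi W'=\Phi\le1+W'$. Thus $\chi(\chi-1)(2\chi-1)\le2\delta^2$. The arithmetic–geometric mean inequality now gives

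$$\delta^2+2\ge\chi^3+\tfrac52-\tfrac32\chi^2\ge\big[3(5/8)^{1/3}-\tfrac32\big]\chi^2\ge1.06\,\eta,$$

which implies (14). ∎

**Theorem 2.** *Let $V=0$ and $\kappa>0$. If the response is local, or is given by (2) with $d_0\ge2\sqrt\kappa$, then fundamental solitons of every power are spectrally stable.*

*Proof.* Pair (7) with $a_\pm$, add, and take imaginary parts:

$$(s+k)\|a_+\|^2+(s-k)\|a_-\|^2=0 .$$

This excludes $s>k$. For $s=k$ it gives $a_+=0$, hence $(L-k^2-\lambda^2)a_-=0$. Since $k>1$, this equation has no nonzero $L^2$ solution.

We apply Lemma 3 to the half-strip $\mathcal U=\{|s|<k,\ \lambda>0\}$, with $h\ne0$. By Lemma 2, $\operatorname{Re}F>0$ for large $\lambda$. So $\Gamma$ is bounded and $F\not\equiv0$.

The resolvent kernel of $L$ extends boundedly and continuously to compact subsets of $(1,\infty)$ [15]. As $f\in L^1$, $F$ extends continuously to $\Omega=k+i\lambda$, $\lambda\ge0$. There

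$$F=\|h\|^2-\langle f,a\rangle-\langle f,c\rangle,\qquad a=(L-E-i0)^{-1}f,\qquad c=(L+\omega_+)^{-1}f,$$

where

$$E=k^2+\lambda^2,\qquad \omega_+=3k^2-\lambda^2+4ik\lambda,\qquad q:=\sqrt{E-1}>\lambda .$$

At a limit point of $\Gamma$ on this line we would have $\operatorname{Re}F\le0\le\operatorname{Im}F$. The line $s=-k$ is equivalent by conjugation. It therefore suffices to prove that, on $s=k$,

$$\operatorname{Im}F\ge0\ \Longrightarrow\ \operatorname{Re}F>0. \tag{16}$$

*Local response.* Here $v=\sqrt2\operatorname{sech}\xi$ and $f=vh$. We bound the two terms of $F$ separately.

By (13), $(\operatorname{Re}m_+)^2\ge4k^2-k_0^2>4$. The operator $v(D^2+4)^{-1}v$ has the positive eigenfunction $\operatorname{sech}^3\xi$ with eigenvalue $1/3$, which is therefore its norm. Comparing kernels shows that $A=v(D^2+m_+^2)^{-1}v$ has norm less than $1/3$. Since $v(L+\omega_+)^{-1}v=A(1-A)^{-1}$, we get

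$$|\langle f,c\rangle|<\|h\|^2/2 .$$

Let $G_r$ be the operator whose kernel is the real part of that of $(L-E-i0)^{-1}$. Then $\operatorname{Re}\langle f,a\rangle=\langle h,vG_rvh\rangle$. Suppose that the compact self-adjoint operator $vG_rv$ has an eigenvalue $1/\gamma$ with $0<\gamma<2$. Choose an eigenfunction $g$ of definite parity. Then $\psi=G_rvg$ is a nonzero solution of

$$-\psi''-2(1+\gamma)\operatorname{sech}^2\xi\;\psi=q^2\psi. \tag{17}$$

Write the solution of (17) with this parity as $\psi_\gamma\sim\sin(q\xi+\Delta_\gamma)$ at $+\infty$. On the half-line, the outgoing kernel is $q^{-1}\psi_0(\xi_<)e_0(\xi_>)$, where $e_0\sim e^{i(q\xi+\Delta_0)}$. Hence $\psi\sim C\cos(q\xi+\Delta_0)$ with $C\neq0$, so that

$$\Delta_\gamma-\Delta_0\equiv\pi/2\pmod\pi .$$

For $\gamma=0$ and $\gamma=2$, the even and odd solutions of (17) are the real and imaginary parts of, respectively,

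$$e^{iq\xi}(q+i\tanh\xi),\qquad e^{iq\xi}(q^2+1-3\tanh^2\xi+3iq\tanh\xi).$$

Their amplitudes at $+\infty$ are $q+i$ and $(q+i)(q+2i)$. The phase difference is continuous in $q$ and tends to zero as $q\to\infty$. Therefore

$$\Delta_2-\Delta_0=\arctan(2/q)<\pi/2 .$$

By Sturm comparison, $\Delta_\gamma$ increases with $\gamma$, which gives a contradiction. Thus $\operatorname{Re}\langle f,a\rangle\le\|h\|^2/2$, and $\operatorname{Re}F>0$.

*Diffusive response.* Write $f=vn$ with $n=R_\theta^{1/2}h$, so that $\|h\|^2=\|n\|^2+\delta^2\|n'\|^2$. The hypothesis says that $k_0^2\delta^2\ge2$. By (14), $\eta\le0.95\,\delta^2E$.

Let $J_\pm=\lim_{\xi\to\pm\infty}|a|^2$. Since $a$ is outgoing,

$$\operatorname{Im}F=4k\lambda\|c\|^2-q(J_++J_-).$$

If $\operatorname{Im}F\ge0$, then $q>\lambda$ and $k>1$ give

$$J_++J_-\le4k^2\|c\|^2. \tag{18}$$

We now use the Darboux factorization $L=(-\partial_\xi+W)(\partial_\xi+W)$. The function $p=a'+Wa$ satisfies

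$$p''=(W^2+W'-E)p-vn',\qquad \langle vn',p\rangle=E\langle f,a\rangle+\|f\|^2 .$$

With $\sigma=\sqrt E>1$, define

$$Q=\frac{|p'|^2}{\sigma-W}+(\sigma+W)|p|^2,\qquad Y=\frac{p'}{\sigma-W}+p .$$

Differentiating and completing the square, we find

$$Q'=W'|Y|^2-2\operatorname{Re}(\bar Yvn')+2\operatorname{Re}(\bar p\,vn')\ge2\operatorname{Re}(\bar p\,vn')-2\eta|n'|^2 .$$

The limits of $Q$ are $Q(\pm\infty)=2(\sigma\pm1)EJ_\pm$. Integrate over the line, apply the same inequality to the reflected function $n(-\xi)$, and average the two results. This yields

$$\operatorname{Re}\langle f,a\rangle\le\frac1E\int\eta|n'|^2-\frac{\|f\|^2}E+J_++J_- .$$

Together with (18), it gives

$$\operatorname{Re}F\ge0.05\|h\|^2-\Big[\operatorname{Re}\langle f,c\rangle+4k^2\|c\|^2-\frac{\|f\|^2}E\Big]. \tag{19}$$

The bracket is the quadratic form, evaluated at $f$, of a function of $L$. At a spectral value $X\ge0$, put $\Lambda=\lambda^2/k^2$ and $Z=X/k^2+3-\Lambda$. The function equals $k^{-2}$ times

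$$\frac{Z+4}{Z^2+16\Lambda}-\frac1{1+\Lambda}=\frac{-Z^2+Z+4+\Lambda(Z-12)}{(Z^2+16\Lambda)(1+\Lambda)} .$$

For $Z\le12$, the inequality $\Lambda\ge3-Z$ bounds the numerator by $-2(Z-4)^2\le0$. For $Z>12$, the fraction is at most $(Z-12)/Z^2\le1/48$.

Since $\|f\|^2\le\|K\|\,\|h\|^2\le2\|h\|^2$, inequality (19) gives

$$\operatorname{Re}F\ge\big(\tfrac1{20}-\tfrac1{24}\big)\|h\|^2>0 .$$

This proves (16). ∎

## 6. Instability at grazing angles

Off axis, the translation mode can become unstable.

**Theorem 3.** *There are constants $\delta,C>0$ and a profile $v$ with the following property. For each $\kappa\le10^{-2}$ there is an open interval of angles $\theta$ on which the fundamental soliton (5), for the response (2) with $d_0=\delta/\cos\theta$, is spectrally unstable and satisfies $\kappa\mathcal P^2\le C$.*

*Proof.* Take a fundamental profile with $P=4$ and with a small $\delta$, to be fixed below. Consider the operator

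$$T(\Omega,t)=1+\delta^2(D+\Omega t)^2-\sum_\pm v(L+\omega_\pm)^{-1}v\ :\ H^2\to L^2 .$$

As in Lemma 3, it is holomorphic near $\Omega=0$.

Suppose $Tn=0$ with $n\neq0$ and $\Omega=i\lambda$, where $\lambda>0$ is small. Put $\tilde n=e^{i\Omega t\xi}n$ and $a_\pm=M_\pm^{-1}v\tilde n$. By (8),

$$(1+\delta^2D^2)\tilde n=v(a_++a_-).$$

Since $\tilde n$ grows more slowly than $e^{|\xi|/\delta}$, it equals $R_\theta v(a_++a_-)$. Thus $a_\pm$ is a nonzero solution of (7). It suffices to find such an $n$.

*The operator at $\Omega=0$.* By (12),

$$T_0=1+\delta^2D^2-2vL_\perp^{-1}v+\frac{v\Pi v}{2k^2}\ge0 .$$

The identity $Lv'=v\Phi'$ gives $T_0\Phi'=0$. We claim that $T_0\ge c_0>0$ on $(\Phi')^\perp$, uniformly in $k$ and in small $\delta$.

As $\delta\to0$, the profiles form a minimizing sequence for the local problem. By the proof of Lemma 1, they converge in $H^1$ to $v_0=\sqrt2\operatorname{sech}\xi$. Hence $b\to1$ and $\Phi\to v_0^2$ uniformly. The lower bound $1-2vL_\perp^{-1}v$ for $T_0$ therefore converges in norm to its local counterpart, which is nonnegative and equals the identity minus a compact operator.

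An element of the kernel of this limit has the form $v_0p$, where $p\perp v_0$ and

$$(D^2+1-3v_0^2)p=\gamma v_0$$

for some constant $\gamma$. The operator on the left sends $v_0+\xi v_0'$ to $-2v_0$. Pairing the equation with $v_0+\xi v_0'$ gives $\gamma=0$, so $p$ is a multiple of $v_0'$. The kernel is thus one-dimensional, and the claim follows from the min–max principle.

*The small eigenvalue.* The simple zero eigenvalue of $T_0$ continues to an analytic eigenvalue $\mu(\Omega,t)$ of $T$ [16]. It is real for real arguments, and it is even in $\Omega$ by the reflection $\xi\to-\xi$. On $v^\perp$,

$$\sum_\pm(L+\omega_\pm)^{-1}=2L^{-1}+\Omega^2(8k^2L^{-3}-2L^{-2})+O(\Omega^4).$$

Since $L(\xi v)=-2v'$, we have $\langle v',L^{-1}v'\rangle=P/4$. Second-order perturbation theory now gives

$$\|\Phi'\|^2\mu=(C_2t^2-C_0)\,\Omega^2+O(\Omega^4), \tag{20}$$

where

$$C_0=2k^2P-2\|v'\|^2,\qquad C_2=\delta^2\|\Phi'\|^2-4\delta^4\langle\Phi'',T_0^{-1}\Phi''\rangle .$$

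Lemma 4 gives $|v'|<\sqrt b\,v$, so $0<C_0<8k^2$. As $\delta\to0$, $\|\Phi'\|^2\to64/15$, while $\|\Phi''\|\le\|(v^2)''\|$ stays bounded. We can therefore fix $\delta$, independently of $k$, so that $C_2\ge\delta^2$. Put

$$t_*=\sqrt{C_0/C_2}<\sqrt8\,k/\delta .$$

The quotient $\mu/\Omega^2$ is a real-analytic function of $(\Omega^2,t)$. By (20), it vanishes at $(0,t_*)$ with nonzero $t$-derivative. Its nearby zeros form a real-analytic curve $t=\tau(\Omega^2)$. For every small $\lambda>0$, the soliton with $\tan\theta=\tau(-\lambda^2)$ therefore has the unstable eigenvalue $\Omega=i\lambda$. For this soliton,

$$\kappa\mathcal P^2=\frac{2(1+t^2)}{k_0^2}\le\frac{2+16k^2/\delta^2}{k_0^2},$$

which is bounded uniformly for $k_0^2\ge50$.

*The angles fill an interval.* It remains to show that $\tau$ is not constant. If it were, $T(\Omega,t_*)$ would be singular for all small $\Omega$. On the rectangle $|s|<k$, $0<\lambda<1/(\delta t_*)$, this is a holomorphic Fredholm family of index zero. Near $\Omega=k$, Lemma 2 applied to $L+\omega_\pm$ gives

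$$\operatorname{Re}\langle n,Tn\rangle\ge\Big[1-\delta^2t_*^2\lambda^2-\frac{2P}{2\min|m_\pm|-P}\Big]\|n\|^2 .$$

The bracket is positive there, because $\min|m_\pm|\to k_0>3P/2$. By the analytic Fredholm theorem [16], the singular points in the rectangle are isolated. This is a contradiction. ∎

The profile in Theorem 3 does not depend on $\kappa$. As $\kappa\to0$, the unstable beams are many wavelengths wide and have a small relative index change, while Theorem 1 forces $\theta\to\pi/2$. The instability is therefore an effect of large angles rather than of narrow beams.

## 7. Conclusion

The quantity $\kappa\mathcal P^2$ controls the spectral stability of fundamental solitons of (1), uniformly in the angle and in the degree of nonlocality. All are stable when it is below $1/18$, and some are unstable when it is of order one, however small $\kappa$ is. On axis there is no power threshold for the Kerr response, or for a diffusive response with $d_0\ge2\sqrt\kappa$.

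We have not determined the best constant in Theorem 1. We also leave open the on-axis case in which both $0<d_0<2\sqrt\kappa$ and $\kappa\mathcal P^2\ge1/18$. Our results concern localized linear modes, and we make no claim about nonlinear stability.
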